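\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal A}
\newcommand{\Rf}{\mathcal R_{\mathrm f}}
\newcommand{\Rs}{\mathcal R_{\mathrm s}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nobreak}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\title{A short proof of the piecewise deterministic limits\\
of stochastic gene networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
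\maketitle

\begin{abstract}
Crudu, Debussche, Muller and Radulescu proved that multiscale stochastic gene
networks converge to piecewise deterministic processes (PDP) in four regimes. We
give a short proof of all four results. Once the times of the slow reactions are
prescribed, the network obeys a law of large numbers, and Fatou's lemma allows us
to integrate over these times. This settles three regimes, and the fourth is a
time change of the first. The proof needs neither tightness nor uniqueness for a
martingale problem, and it works under weaker assumptions.
\end{abstract}

\section{Introduction}

A cell may contain one copy of a gene and many thousands of copies of the protein
that it encodes. The Markov description of chemical kinetics
\citep{Delbruck,Gillespie} follows every molecule of both species, although the
abundant one hardly fluctuates on its own scale. Hybrid models keep the jumps of
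the rare species and let the abundant ones obey differential equations
\citep{CDR}. They are piecewise deterministic processes (PDP) in the sense of
\citet{Davis}.

This reduction was justified by \citet{CDMR}, hereafter CDMR. Their result has
four parts, which we number as in the arXiv version of their article:
\begin{itemize}
\item Switching (Theorem 3.1): slow reactions change the rare species, and
through them the vector field that drives the concentrations.
\item Jumps (Section 4): slow reactions may also change the concentrations by an
amount of order one.
\item Averaging (Theorem 5.1): some rare species react quickly, and only their
equilibrium law is seen in the limit.
\item Singular switching (Theorem 6.1): short periods of intense activity become
jumps of random size.
\end{itemize}

CDMR prove tightness, show that the limit points solve a martingale problem, and
prove uniqueness for that problem through Lipschitz estimates on the semigroup of
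the PDP. Unbounded rates call for a truncation, and the last two regimes for
specially constructed test functions. Related limit theorems are due to
\citet{FLZ}, \citet{Bortolussi}, \citet{KangKurtz}, \citet{Yvinec} and
\citet{ChenJia}. Averaging is commonly treated with occupation measures
\citep{Kurtz92} or correctors \citep{LuczakNorris}. The simplest earlier proof
that we know is that of \citet{Huguet}, for the first regime. He drives the
network and the PDP by the same Poisson random measures, estimates the errors on
both scales in $L^1$ for bounded Lipschitz rates, and removes the bounds by
truncating the two processes. His method also gives a speed of convergence and a
central limit theorem, which we do not address.

In the proof below, no error on the slow reactions has to be estimated. We write
the law of the network as an integral over the times and types of these
reactions. For each value of the integration variable, the integrand converges by
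the law of large numbers of \citet{Kurtz70}. Fatou's lemma gives a lower bound
for the integral, and a lower bound is enough because the limit has total mass
one. This proves the first two results directly for unbounded rates, and the slow
rates need only be continuous. Averaging takes one more lemma, which uses no
Poisson equation. Singular switching is the first regime read on another clock;
this also removes the boundedness assumption that CDMR had to keep there (their
Remark 6.2).

The ingredients have precedents. The integral formula is the classical likelihood
of a jump process, and the forced process and weight that appear in it are used
for filtering by \citet{RathinamYu}. The argument closest to ours is that of
\citet{KSV}, who prove an averaging principle with a pure jump limit by iterating
a first-jump formula, and who also pass from a lower bound to convergence when
the limit does not explode. Freezing the slow variable over a short time, as in
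Lemma \ref{l:fast}, goes back to \citet{Khasminskii}. The use of a time change to
obtain convergence in a topology weaker than Skorohod's is found in
\citet{Kurtz91}.

Section 2 introduces the processes and proves the convergence criterion. Sections
3 to 6 take the four regimes in turn. The appendix recalls the proof of the law
of large numbers, so that only textbook facts are used without proof.

\section{Piecewise deterministic processes and reaction histories}

Let $E=\R^n\times\N^d$, with the Euclidean distance. We write its points as
$x=(y,\nu)$, and set $\|\omega\|_T=\sup_{t\le T}|\omega(t)|$ for a path $\omega$.
The spaces $D([0,T];E)$ and $D(\R^+;E)$ of c\`adl\`ag paths carry the Skorohod
topology and its Borel $\sigma$-field.

\bigskip
\noindent{\bf Standard conditions:}

Consider a vector field $F:E\to\R^n$ and, for each $r$ in a finite set $\Rs$, a
rate $\bar\lambda_r:E\to\R^+$ and a continuous map $J_r:E\to E$. Let
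$\bar\lambda=\sum_{r\in\Rs}\bar\lambda_r$, and let $\phi(t,a)\in E$ be the
solution of $\dot y=F(y,\nu)$, $\dot\nu=0$ starting at $a$. The PDP with
characteristics $(F,\bar\lambda_r,J_r)$, started at $a$, follows $\phi(\cdot,a)$
until its first jump. This jump occurs in $dt$ and has type $r$ with probability
$$
\bar\lambda_r(\phi(t,a))\exp\Big(-\int_0^t\bar\lambda(\phi(s,a))\,ds\Big)dt,
$$
and the process then starts afresh from $J_r(\phi(t,a))$. Its generator is
$$
\mA f(x)=F(x)\cdot\nabla_yf(x)
+\sum_{r\in\Rs}\bar\lambda_r(x)\big[f(J_r(x))-f(x)\big].
$$

\begin{Hypothesis}\label{h}
The field $F$ is locally Lipschitz, its flow is defined for all $t\ge0$, and the
rates $\bar\lambda_r$ are continuous. From every starting point, the PDP has
almost surely finitely many jumps in each bounded time interval.
\end{Hypothesis}

\begin{Remark}
CDMR assume more: the rates are $C^1$ in $y$, each $F(\cdot,\nu)$ is Lipschitz,
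and the number of jumps before each time has finite expectation.
\end{Remark}

Fix $T>0$. A \emph{history} is a finite list $h=((t_1,r_1),\dots,(t_k,r_k))$ with
$k\ge0$, $0<t_1<\dots<t_k<T$ and $r_i\in\Rs$. We set $t_0=0$. Integration with
respect to $dh$ means summation over $k$ and the types, and Lebesgue integration
over the times; the empty history has mass one. Given a starting point $a$, let
$x^h$ be the deterministic path that follows the flow and undergoes $J_{r_i}$ at
time $t_i$, and let
$$
w(h)=\prod_{i=1}^k\bar\lambda_{r_i}\big(x^h(t_i-)\big)\,
\exp\Big(-\int_0^T\bar\lambda(x^h(s))\,ds\Big).
$$
This is the product of the densities of the $k$ successive jumps and of the
probability of no further jump before $T$. Under Hypothesis \ref{h} the jumps of
the PDP $x$ in $[0,T]$ almost surely form a history, so that
\begin{equation}\label{e:pdp}
\E\,\Phi(x)=\int\Phi(x^h)\,w(h)\,dh
\end{equation}
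for every measurable $\Phi\ge0$ on $D([0,T];E)$.

\bigskip
\noindent{\bf Markov jump model and law of large numbers:}

The state of the network is $(x,z)=(y,\nu,z)\in E\times K$. Here $y$ gives the
numbers of abundant molecules divided by $N$, while $\nu$ and $z$ count rare
molecules that vary slowly and quickly respectively. The set $K$ is finite. In
Sections 3, 4 and 6 it is a single point, and $z$ is omitted.

There is a finite set $\Rf$ of fast reactions and a finite set $\Rs$ of slow
ones. Reaction $r$ acts by
$$
(y,\nu,z)\longrightarrow
\Big(y+\beta_r+\frac{\gamma_r}N,\ \nu+\delta_r,\ z+\kappa_r\Big).
$$
A fast reaction has rate $N\lambda_r(x,z)$ and satisfies $\beta_r=0$,
$\delta_r=0$. A slow reaction has rate $\lambda_r(x,z)$. The functions
$\lambda_r\ge0$ are always assumed continuous, and we write
$\lambda=\sum_{r\in\Rs}\lambda_r$. The resulting jump process is denoted by
$X^N=(x^N,z^N)$; as in CDMR, it is taken to be defined for all times. In their
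notation, $\Rf=\mathcal R_C\cup S_1$ and
$\Rs=\mathcal R_D\cup(\mathcal R_{DC}\setminus S_1)$, and the tildes on rescaled
rates have been dropped.

A rate vanishes wherever the reaction would take $\nu$ out of $\N^d$ or $z$ out
of $K$. So that reactions act on all states, we agree that the offending variable
is then left unchanged; this has no effect on $X^N$. Let $J_r^N$ be the action of
$r$ on $x$, and let $J_r$ be the same map without the term $\gamma_r/N$. Then
\begin{equation}\label{e:J}
J_r^N(a_N)\to J_r(a)\qquad\text{whenever }a_N\to a\text{ in }E.
\end{equation}

The \emph{fast process} is the network with its slow reactions removed. It may
explode. We give the norm $\|\cdot\|_T$ the value $+\infty$ on paths that explode
by time $T$. The next result is essentially that of \citet{Kurtz70}; see the
appendix for a proof.

\begin{Theorem}\label{t:lln}
Let $K$ be a single point. Assume that $F=\sum_{r\in\Rf}\gamma_r\lambda_r$ is
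locally Lipschitz, with a flow $\phi$ defined for all $t\ge0$. If $\xi^N$ is the
fast process and $\xi^N(0)$ converges in probability to a point $a\in E$, then
$\|\xi^N-\phi(\cdot,a)\|_T\to0$ in probability for every $T>0$.
\end{Theorem}

\medskip
\noindent{\bf A convergence criterion:}

Fix an initial state and a history $h$. The \emph{forced process}
$X^{N,h}=(x^{N,h},z^{N,h})$ evolves as the fast process, except that reaction
$r_i$ is performed at time $t_i$ for each $i$. Its \emph{weight} is
$$
W^N(h)=\prod_{i=1}^k\lambda_{r_i}\big(X^{N,h}(t_i-)\big)\,
\exp\Big(-\int_0^T\lambda(X^{N,h}(s))\,ds\Big).
$$
If the forced process explodes by time $T$, the weight and any product containing
it are set to zero.

\begin{Lemma}\label{l:formula}
For every measurable $\Phi\ge0$ on $D([0,T];E)$,
\begin{equation}\label{e:net}
\E\,\Phi(x^N)=\int\E\big[\Phi(x^{N,h})\,W^N(h)\big]\,dh .
\end{equation}
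\end{Lemma}

\pf A trajectory of $X^N$ on $[0,T]$ is determined by the history $h$ of its slow
reactions and the analogous list $h'$ of its fast reactions. Since the holding
times are exponential, the density of $(h,h')$ with respect to $dh\,dh'$ is the
product of the rates of the listed reactions, each evaluated just before it
occurs, multiplied by
$$
\exp\Big(-\int_0^T\lambda(X^N(s))\,ds\Big)\,
\exp\Big(-\int_0^T\sum_{r\in\Rf}N\lambda_r(X^N(s))\,ds\Big).
$$
The factors that come from fast reactions form, as a function of $h'$, the
density of the list of fast reactions of $X^{N,h}$ on the event that it does not
explode. The remaining factors form $W^N(h)$. Integrating first in $h'$ gives
\eqref{e:net}. \qed

\begin{Proposition}\label{p:crit}
Let $x$ be a PDP satisfying Hypothesis \ref{h}. Assume the following for every
$T>0$ and every history $h$, whenever $x^h$ starts at a point $a$ and $X^{N,h}$
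starts at deterministic states $(a_N,z_N)$ with $a_N\to a$:
\begin{itemize}
\item[(C1)] $\|x^{N,h}-x^h\|_T\to0$ in probability;
\item[(C2)] $W^N(h)$ converges in distribution to a random variable with mean
$w(h)$.
\end{itemize}
If $x^N(0)$ converges in distribution to $x(0)$, then $x^N$ converges in
distribution to $x$ in $D(\R^+;E)$, whatever $z^N(0)$ may be.
\end{Proposition}

\pf Let $\Phi:D([0,T];E)\to[0,1]$ be measurable, and continuous for
$\|\cdot\|_T$. Write $u_N(a,z)$ and $u(a)$ for $\E\,\Phi(x^N)$ and $\E\,\Phi(x)$
as functions of the initial state.

\step{Step 1: Fatou's lemma.}
Let $a_N\to a$, and let $z_N\in K$ be arbitrary. By (C1) and (C2), the
nonnegative variables $\Phi(x^{N,h})W^N(h)$ converge in distribution to a
variable with mean $\Phi(x^h)w(h)$. Apply Fatou's lemma to the integral in
\eqref{e:net}, and its version for convergence in distribution to the
expectation. With \eqref{e:pdp}, this gives
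$$
\liminf_{N\to\infty}u_N(a_N,z_N)\ \ge\ \int\Phi(x^h)\,w(h)\,dh\ =\ u(a).
$$
The same inequality for $1-\Phi$ reads $\limsup_N u_N(a_N,z_N)\le u(a)$. Hence
$u_N(a_N,z_N)\to u(a)$.

\step{Step 2: Conclusion.}
For a random initial state, $\E\,\Phi(x^N)$ lies between
$\E\min_zu_N(x^N(0),z)$ and $\E\max_zu_N(x^N(0),z)$. Both bounds tend to
$\E\,u(x(0))=\E\,\Phi(x)$, by Skorohod's representation of the convergence of
$x^N(0)$, Step 1 and dominated convergence.

Finally, the Skorohod metric $\rho$ on $D(\R^+;E)$ of
\citet[Section 3.5]{EK} satisfies
$\rho(\omega,\omega')\le\int_0^\infty e^{-s}(1\wedge\|\omega-\omega'\|_s)\,ds$.
If $\Psi:D(\R^+;E)\to[0,1]$ is $L$-Lipschitz for $\rho$, the preceding argument
therefore applies to $\Phi(\omega)=\Psi(\omega(\cdot\wedge T))$, and
$|\Phi-\Psi|\le Le^{-T}$. Letting $T\to\infty$ gives
$\E\,\Psi(x^N)\to\E\,\Psi(x)$, which is convergence in distribution. \qed

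\section{Continuous PDP with switching}

In the first regime there is no fast discrete variable, and $\beta_r=0$ for every
$r$. The generator of the network is
\begin{align*}
\mA_Nf(y,\nu)={}&\sum_{r\in\Rf}N\lambda_r(y,\nu)
\Big[f\Big(y+\frac{\gamma_r}N,\nu\Big)-f(y,\nu)\Big]\\
&+\sum_{r\in\Rs}\lambda_r(y,\nu)
\Big[f\Big(y+\frac{\gamma_r}N,\nu+\delta_r\Big)-f(y,\nu)\Big].
\end{align*}
In the limit, the concentrations are continuous and only $\nu$ jumps.

\begin{Theorem}\label{t:switch}
Let $x$ be the PDP with characteristics
$$
F=\sum_{r\in\Rf}\gamma_r\lambda_r,\qquad \bar\lambda_r=\lambda_r,\qquad
J_r(y,\nu)=(y,\nu+\delta_r),\qquad r\in\Rs .
$$
If Hypothesis \ref{h} holds and $x^N(0)$ converges in distribution to $x(0)$,
then $x^N$ converges in distribution to $x$ in $D(\R^+;E)$.
\end{Theorem}

\pf We check the two conditions of Proposition \ref{p:crit}. Suppose that
$x^{N,h}(t_i)\to x^h(t_i)$ in probability, as is the case for $i=0$. From $t_i$
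until the next forced reaction, or until $T$ if $i=k$, the process $x^{N,h}$ is a
fast process. By Theorem \ref{t:lln}, it converges to $x^h$ uniformly on that
interval, in probability. If $i<k$, the left limits at $t_{i+1}$ converge, and by
\eqref{e:J} so do the values at $t_{i+1}$. After $k+1$ steps we obtain (C1).
Since the rates are continuous and $x^h$ is bounded, (C1) implies that
$W^N(h)\to w(h)$ in probability, which gives (C2). \qed

\section{PDP with jumps in the continuous variables}

Now let slow reactions create or destroy a number of molecules of order $N$, so
that $\beta_r$ is arbitrary for $r\in\Rs$. The reactions with $\beta_r\ne0$ are
those of the class $S_2$ of CDMR.

\begin{Theorem}\label{t:jumps}
Theorem \ref{t:switch} holds for this network, with
$J_r(y,\nu)=(y+\beta_r,\nu+\delta_r)$.
\end{Theorem}

\pf The proof of Theorem \ref{t:switch} uses the jump maps only through
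\eqref{e:J}, which holds for all $\beta_r$. \qed

\section{Averaging of fast discrete variables}

We restore the variable $z\in K$, which is the variable $X_D^2$ of CDMR. When $x$
is frozen and time is slowed down by the factor $N$, the fast reactions move $z$
according to the generator
$$
Q_xg(z)=\sum_{r\in\Rf}\lambda_r(x,z)\big[g(z+\kappa_r)-g(z)\big].
$$
Suppose that each $Q_x$ has a unique invariant probability $\mu_x$. For a
function $g$ on $E\times K$, set
$$
\bar g(x)=\sum_{z\in K}g(x,z)\,\mu_x(z).
$$
As $x'\to x$, every limit point of $\mu_{x'}$ is invariant for $Q_x$. Thus
$\mu_x$ is continuous in $x$, and $\bar g$ is continuous whenever $g$ is. Recall
also that a continuous time chain on a finite set with a unique invariant
probability converges to it from every state.

\begin{Theorem}\label{t:avg}
Assume that each $Q_x$ has a unique invariant probability. Let $x$ be the PDP
with vector field $F=\sum_{r\in\Rf}\gamma_r\bar\lambda_r$, and with the averaged
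rates $\bar\lambda_r$ and the maps $J_r$, $r\in\Rs$. If Hypothesis \ref{h} holds
and $x^N(0)$ converges in distribution to $x(0)$, then $x^N$ converges in
distribution to $x$ in $D(\R^+;E)$, whatever $z^N(0)$ may be.
\end{Theorem}

\begin{Remark}
Theorem 5.1 of CDMR is the case $\beta_r=0$. Its assumptions 3 and 4, on uniform
exponential mixing and on the regularity of solutions of the Poisson equation,
are not needed.
\end{Remark}

The following lemma takes the place of Theorem \ref{t:lln}.

\begin{Lemma}\label{l:fast}
Under the assumptions of Theorem \ref{t:avg}, let $(\xi^N,\zeta^N)$ be the fast
process, where $\xi^N(0)$ converges in probability to a point $a\in E$ and
$\zeta^N(0)$ is arbitrary. For every $T>0$ and every continuous
$g:E\times K\to\R$:
\begin{itemize}
\item[(i)] $\|\xi^N-\phi(\cdot,a)\|_T\to0$ in probability;
\item[(ii)] $\int_0^Tg(\xi^N(s),\zeta^N(s))\,ds\to\int_0^T\bar g(\phi(s,a))\,ds$
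in probability;
\item[(iii)] the law of $\zeta^N(T)$ converges to $\mu_{\phi(T,a)}$.
\end{itemize}
\end{Lemma}

\pf We localize as in Step 1 of the appendix. That is, we fix $\nu$ and replace
$y$, in the rates and in $g$, by its projection $\pi(y)$ on a closed ball $B$
containing the $1$-neighborhood of $\phi([0,T],a)$. This replaces $Q_y$, $\mu_y$,
$F(y)$ and $\bar g(y)$ by their values at $\pi(y)$. Once (i) is proved for the
modified process, it agrees with the original one on $[0,T]$ with probability
tending to one. So it suffices to prove (i)--(iii) after the modification.

\step{Step 1: Relaxation of the fast variable.}
Let $P^N_t$ be the semigroup of $(\xi^N,\zeta^N)$ and let $f=g-\bar g$. We show
that
\begin{equation}\label{e:relax}
\|P_t^Nf\|_\infty\to0\qquad\text{for every }t>0 .
\end{equation}
Work in the Banach space of bounded uniformly continuous functions on
$\R^n\times K$, which contains $f$ and the rates. There $P_t^N=e^{NtQ^N}$, with
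$$
Q^N\psi(y,z)=\sum_{r\in\Rf}\lambda_r(y,z)
\Big[\psi\Big(y+\frac{\gamma_r}N,z+\kappa_r\Big)-\psi(y,z)\Big].
$$
The operators $Q^N$ are uniformly bounded and converge strongly to the operator
$Q$ given by $Q\psi(y,\cdot)=Q_y\psi(y,\cdot)$. The exponential series shows that
$e^{sQ^N}f\to e^{sQ}f$ for each $s>0$. For $Nt\ge s$, the contraction property
gives $\|P_t^Nf\|_\infty\le\|e^{sQ^N}f\|_\infty$. Hence, for every $s>0$,
$$
\limsup_{N\to\infty}\|P_t^Nf\|_\infty\le\|e^{sQ}f\|_\infty
=\max_{y\in B}\big\|e^{sQ_y}f(y,\cdot)\big\|_\infty .
$$
The last norm is continuous in $y$. It decreases to $0$ as $s\to\infty$, because
$f(y,\cdot)$ has mean zero under $\mu_y$. By Dini's theorem its maximum over $B$
tends to $0$, which proves \eqref{e:relax}.

\step{Step 2: Time averages.}
Let $I^N_g(t)=\int_0^tf(\xi^N(s),\zeta^N(s))\,ds$. Expanding the square and using
the Markov property, \eqref{e:relax} and dominated convergence, we get
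$$
\E\big[I^N_g(t)^2\big]\le2t\,\|f\|_\infty\int_0^t\|P_s^Nf\|_\infty\,ds
\longrightarrow0 .
$$
The paths of $I^N_g$ are $\|f\|_\infty$-Lipschitz, so $\|I^N_g\|_T\to0$ in
probability.

\step{Step 3: Conclusion.}
With the martingale $M^N$ of \eqref{e:mart},
$$
\xi^N(t)-a-\int_0^tF(\xi^N(s))\,ds
=\xi^N(0)-a+M^N(t)+\sum_{r\in\Rf}\gamma_rI^N_{\lambda_r}(t).
$$
By \eqref{e:doob} and Step 2, the right-hand side tends to $0$ uniformly on
$[0,T]$, in probability. Gronwall's inequality \eqref{e:gronwall} gives (i).
Statement (ii) follows from (i), the continuity of $\bar g$, and $I^N_g(T)\to0$.
Finally, if $g$ depends on $z$ only, then
$|\E\,g(\zeta^N(T))-\E\,\bar g(\xi^N(T))|\le\|P_T^Nf\|_\infty$, so (iii) follows
from \eqref{e:relax} and (i). \qed

\noindent{\bf Proof of Theorem \ref{t:avg}: }
We again use Proposition \ref{p:crit}. Condition (C1) is obtained as in Section
3, with (i) in place of Theorem \ref{t:lln}. Applying (ii) on each of the $k+1$
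intervals gives
$$
\int_0^T\lambda(X^{N,h}(s))\,ds\longrightarrow\int_0^T\bar\lambda(x^h(s))\,ds
\qquad\text{in probability.}
$$
It remains to consider $Z_i^N=z^{N,h}(t_i-)$. We claim that, for $i\le k$ and
$z_1,\dots,z_i\in K$,
$$
\P\big(Z_1^N=z_1,\dots,Z_i^N=z_i\big)\longrightarrow
\prod_{j=1}^i\mu_{x^h(t_j-)}(z_j).
$$
This is trivial for $i=0$. Assume it for some $i<k$, and call $A_N$ the event on
the left. If the limit is zero, the claim for $i+1$ follows at once. Otherwise
$x^{N,h}(t_i)\to x^h(t_i)$ in probability under $\P(\,\cdot\mid A_N)$ as well. By
the Markov property, $X^{N,h}$ is still a fast process on $[t_i,t_{i+1})$ under
this conditioning. A fast process almost surely does not jump at a given time, so
(iii) shows that the conditional law of $Z^N_{i+1}$ converges to
$\mu_{x^h(t_{i+1}-)}$. This proves the claim.

Consequently $W^N(h)$ converges in distribution to
$$
\prod_{i=1}^k\lambda_{r_i}\big(x^h(t_i-),Z_i\big)\,
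\exp\Big(-\int_0^T\bar\lambda(x^h(s))\,ds\Big),
$$
where the $Z_i$ are independent with laws $\mu_{x^h(t_i-)}$. This variable has
mean $w(h)$, which is (C2). \qed

\section{Singular switching}

In the last regime the only discrete variable is a switch $\theta\in\{0,1\}$.
While $\theta=1$, all reactions, including the return to $0$, are accelerated by
a factor $1/\epsilon$. The process $(y^{N,\epsilon},\theta^{N,\epsilon})$ has
generator
\begin{align*}
\mA_{N,\epsilon}f(y,\theta)=\epsilon^{-\theta}\bigg\{&\sum_{r\in\Rf}
N\lambda_r(y,\theta)\Big[f\Big(y+\frac{\gamma_r}N,\theta\Big)-f(y,\theta)\Big]\\
&+q_\theta(y)\big[f(y,1-\theta)-f(y,\theta)\big]\bigg\}.
\end{align*}
The rates $q_0$ and $q_1$ are written $\lambda_\theta(\cdot,0)$ and
$\tilde\lambda_\theta(\cdot,1)$ in CDMR. Let $\phi_\theta$ be the flow of
$F_\theta=\sum_{r\in\Rf}\gamma_r\lambda_r(\cdot,\theta)$, and let
$$
p(u,y)=q_1(\phi_1(u,y))\exp\Big(-\int_0^uq_1(\phi_1(s,y))\,ds\Big).
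$$
The limit is the PDP $Y$ in $\R^n$ that follows $\phi_0$ and, at rate $q_0(y)$,
jumps from $y$ to $\phi_1(U,y)$, where $U$ has density $p(\cdot,y)$. Its
generator is
$$
\mA_\infty\varphi(y)=F_0(y)\cdot\nabla\varphi(y)
+q_0(y)\int_0^\infty\big[\varphi(\phi_1(u,y))-\varphi(y)\big]\,p(u,y)\,du .
$$

\begin{Theorem}\label{t:sing}
Assume that
\begin{enumerate}
\item the rates $\lambda_r,q_0,q_1$ are continuous, and $F_0,F_1$ are locally
Lipschitz, with flows defined for all $t\ge0$;
\item $\int_0^\infty q_1(\phi_1(s,y))\,ds=\infty$ for every $y$, so that
$p(\cdot,y)$ is a probability density;
\item from every starting point, $Y$ has almost surely finitely many jump times
in each bounded interval;
\item $y^{N,\epsilon}(0)\to Y(0)$ and $\theta^{N,\epsilon}(0)\to0$ in
distribution as $N\to\infty$ and $\epsilon\to0$.
\end{enumerate}
Then $y^{N,\epsilon}$ converges in distribution to $Y$ in $L^p([0,T];\R^n)$ as
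$N\to\infty$ and $\epsilon\to0$, for all $T>0$ and $1\le p<\infty$.
\end{Theorem}

\begin{Remark}
In Theorem 6.1 of CDMR the rates are bounded and $C^1$ with bounded derivatives,
and $q_1\ge\alpha>0$. Then $F_0$ and $F_1$ are Lipschitz, which gives 1; the
lower bound on $q_1$ gives 2; and the upper bound on $q_0$ gives 3.
\end{Remark}

\pf Fix any sequences $N_j\to\infty$ and $\epsilon_j\to0$.

\step{Step 1: A clock for the network.}
Divide by $\epsilon_j$ every holding time that
$(y^{N_j,\epsilon_j},\theta^{N_j,\epsilon_j})$ spends in a state with $\theta=1$.
The result is a jump process $(v^j,\eta^j)$ with generator $\mA_{N_j,1}$, which is
a network of the kind studied in Section 3. Moreover
$y^{N_j,\epsilon_j}=v^j\circ\sigma_j$, where $\sigma_j$ is the inverse of
$$
c_j(s)=\int_0^s\big(1-\eta^j(u)+\epsilon_j\,\eta^j(u)\big)\,du .
$$

\step{Step 2: A clock for the limit.}
Let $(v,\eta)$ be the PDP in which $\dot v=F_\eta(v)$ and $\eta$ flips at rate
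$q_\eta(v)$. By assumption 2, a sojourn in $\{\eta=1\}$ that begins at $y$ lasts
a finite time $U$ with density $p(\cdot,y)$, and it ends at $\phi_1(U,y)$.
Deleting these sojourns therefore gives exactly the recursive construction of
$Y$. By assumption 3, the sojourns in $\{\eta=0\}$ have infinite total length,
almost surely and from every starting point. In particular $(v,\eta)$ satisfies
Hypothesis \ref{h}. Starting it at $(Y(0),0)$, we may take $Y=v\circ\sigma$,
where
$$
c(s)=\int_0^s(1-\eta(u))\,du,\qquad \sigma(t)=\inf\{s:\ c(s)>t\}<\infty .
$$

\step{Step 3: Conclusion.}
Theorem \ref{t:switch}, whose proof applies along any sequence $N_j\to\infty$,
shows that $(v^j,\eta^j)$ converges in distribution to $(v,\eta)$. By Skorohod's
representation theorem we may assume almost sure convergence in the Skorohod
topology, and argue path by path. Since $v$ is continuous, $v^j\to v$ locally
uniformly. Also $\eta^j(u)\to\eta(u)$ for almost every $u$, so $c_j(s)\to c(s)$
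for every $s$.

For all but countably many $t$, the level set $\{c=t\}$ is the single point
$\sigma(t)$. For such $t$ we have $c(s)<t$ when $s<\sigma(t)$, and $c(s)>t$ when
$s>\sigma(t)$. Hence $\sigma_j(t)\to\sigma(t)$, and $v^j(\sigma_j(t))\to Y(t)$.
Finally, choose $S$ with $c(S)>T$. For large $j$ we have $\sigma_j(T)\le S$, so
$\|v^j\circ\sigma_j\|_T\le\|v^j\|_S$, which is bounded in $j$. By dominated
convergence, $v^j\circ\sigma_j\to Y$ in $L^p([0,T];\R^n)$ almost surely. \qed

\appendix
\section{Appendix}

\noindent{\it Proof of Theorem \ref{t:lln}.}
This is the classical argument; see \citet{DarlingNorris}. We keep the fast
variable $\zeta^N$ in the notation, because the localization and
\eqref{e:mart}--\eqref{e:gronwall} are also used in Section 5, with the averaged
field $F$.

\step{Step 1: Localization.}
Fast reactions do not change $\nu$, and with probability tending to one
$\xi^N(0)$ has the same $\nu$-component as $a$. We may thus fix this component
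and work in $\R^n$. Let $B$ be a closed ball containing the $1$-neighborhood of
$\phi([0,T],a)$, let $\pi$ be the nearest point projection on $B$, and replace
$y$ by $\pi(y)$ in the rates. This does not change $\phi(\cdot,a)$ on $[0,T]$, and
the original and modified processes can be constructed so as to agree until they
leave $B$. They then agree on $[0,T]$ as soon as the modified process stays within
distance $1$ of $\phi(\cdot,a)$, so it suffices to treat the latter. The rates are
now bounded and uniformly continuous, and $F$ has a global Lipschitz constant $L$.

\step{Step 2: Conclusion.}
The process
\begin{equation}\label{e:mart}
M^N(t)=\xi^N(t)-\xi^N(0)
-\sum_{r\in\Rf}\gamma_r\int_0^t\lambda_r(\xi^N(s),\zeta^N(s))\,ds
\end{equation}
is the sum over $r$ of $\gamma_r/N$ times the compensated number of reactions of
type $r$. These martingales are orthogonal, so Doob's inequality gives
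\begin{equation}\label{e:doob}
\E\|M^N\|_T^2\le\frac{4T}N\sum_{r\in\Rf}|\gamma_r|^2\|\lambda_r\|_\infty .
\end{equation}
By Gronwall's lemma, every c\`adl\`ag path $\xi$ in $\R^n$ satisfies
\begin{equation}\label{e:gronwall}
\|\xi-\phi(\cdot,a)\|_T\le e^{LT}\sup_{t\le T}
\Big|\xi(t)-a-\int_0^tF(\xi(s))\,ds\Big| .
\end{equation}
When $K$ is a single point and $\xi=\xi^N$, the supremum is at most
$|\xi^N(0)-a|+\|M^N\|_T$, which tends to $0$ in probability. \qed

\end{document}
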